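\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Large\bfseries Hessians of Feynman-Kac semigroups\\ without derivatives of the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a Bismut-type formula for the Hessian of a Feynman-Kac semigroup, valid on every complete Riemannian manifold, in which neither the curvature nor the potential is differentiated. It leads to local and global estimates with absolute constants. If the sectional curvature of an $n$-manifold lies in $[-\kappa,\kappa]$, then the Hilbert-Schmidt norm of the Hessian of $P_tf$ is at most $C(t^{-1}+n\kappa)\|f\|_\infty$. This order is attained on hyperbolic space, and neither a two-sided Ricci bound nor a lower sectional bound can replace the hypothesis. We also remove the derivative of the Ricci tensor from the logarithmic heat kernel estimates and from Hamilton's matrix Harnack inequality.
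\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$, with metric $g$ and curvature tensor $R$. Let $x_t$ be the diffusion with generator $L=\frac12\Delta+Z$, started at $x_0$, and let $\zeta$ be its lifetime. The vector field $Z$ and the potential $V:[0,\infty)\times M\to\mathbb R$ are smooth, with $V$ bounded below. Adding a constant to $V$ merely rescales what follows, so we take $V\geq0$. For bounded measurable $f$, the Feynman-Kac semigroup
\[
P^V_Tf(x_0)=\E\big[\V_Tf(x_T)\1_{\{T<\zeta\}}\big],\qquad \V_t=e^{-\int_0^tV_{T-s}(x_s)ds},
\]
solves $\partial_tu=(L-V_t)u$. We write $P_T$ when $V=0$.

A Bismut-type formula expresses $\nabla dP^V_Tf$ as the expectation of $f(x_T)$ against a weight that does not depend on $f$. Such formulae go back to Elworthy and Li \cite{EL}. They were localized by Arnaudon, Plank and Thalmaier \cite{APT} and extended to bounded H\"older potentials by X.-M. Li \cite{XMLi}. Thompson \cite[Theorem~2.8]{Thompson} proved a local formula for general $Z$ and $V$. His weight contains $\nabla dV$ and the tensor $\nabla\Ric_Z+d^\star R-2R(Z)$, so his estimates \cite[Theorem~4.5, Corollary~4.6]{Thompson} depend on both.

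A derivative of the curvature is still present in the later formulae and estimates of \cite{CCT,CLW,CY}, in Hamilton's matrix Harnack inequality \cite{Hamilton} and its refinement \cite{LZ}, and in the logarithmic Hessian bounds of \cite{HanZhang,ZZ}. The closest result without one is analytic. Using harmonic coordinates, Han and Wang \cite[Theorems~3.8 and~4.3]{HW} estimate the covariant derivative of heat flows of forms when $R$ is bounded. For $Z=0$ and $V=0$ this bounds $\nabla dP_tf$, with a constant whose dependence on $n$ is unspecified.

Our local formula is Theorem~\ref{thm:local}. For $\xi\in T_{x_0}M\otimes T_{x_0}M$ and $0<S<T$ it reads
\[
\<\nabla dP^V_Tf,\xi\>=\E\Big[\V_Tf(x_T)\1_{\{T<\zeta\}}\Big(e^{I_{S\wedge\tau}}\,\Xi_S-\int_0^{S\wedge\tau}e^{I_s}\dot I_s\,\Xi_s\,ds\Big)\Big].
\]
Here $\tau$ is the exit time from a neighbourhood of $x_0$ and $I_s=\int_0^s(V_{T-r}(x_r)-V_{T-r}(x_0))dr$. The weight $\Xi$ is explicit. Apart from cut-off processes, it involves only the values of $R$ and $\nabla Z$ along the path. Nothing is assumed about the geometry.

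To state the estimates, let $\Sigma$ and $A$ be the symmetric and skew parts of $v\mapsto\nabla_vZ$, and put
\[
K_D=n\sup_D\big(\|R\|+\|\Sigma\|\big),\qquad K=K_M .
\]
Double bars denote operator norms, so $\|R\|$ is the supremum of $|R(y,z)v|$ over unit vectors. By polarization it is comparable, with absolute constants, to the largest absolute sectional curvature. Single bars denote Hilbert-Schmidt norms. The condition $K<\infty$ says exactly that $R$ and the Bakry-Emery form $G=\Ric-2\Sigma$ are bounded. A \emph{Dini modulus} is a concave nondecreasing function $\omega\geq0$ with $\Omega(r):=\int_0^r\omega(s)s^{-1}ds<\infty$. We say that $V$ has modulus $\omega$ if $|V_t(x)-V_t(y)|\leq\omega(d(x,y))$ for all $t,x,y$. Throughout, $C$ denotes an absolute constant, independent in particular of $n$, whereas $c$ may depend on the data.

Our global estimate is Theorem~\ref{thm:globest}. If $K<\infty$ and $V$ has a Dini modulus, then
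\begin{equation}\label{eq:intro}
|\nabla dP^V_Tf|\leq C\Big(\frac1T+K+\Omega(\sqrt T)\Big)\big(P_Tf^2\big)^{1/2}.
\end{equation}
Thus the hypotheses on $\nabla\Ric_Z+d^\star R-2R(Z)$ and $\nabla dV$ can be deleted from \cite[Corollary~4.6]{Thompson}, and the one on $dV$ can be weakened. For $Z=0$ and $V=0$, Theorem~\ref{thm:sharp} shows that \eqref{eq:intro} is optimal in the time, the dimension and the curvature simultaneously. It also shows that $\Ric=0$ is not enough for such an estimate, and neither is positive sectional curvature. We do not determine the optimal dependence on the drift: the factor $n$ in front of $\|\Sigma\|$ is superfluous for the Ornstein-Uhlenbeck process, for example. Our hypotheses also do not contain those of \cite{CCT,CY,ZZ}, which admit some one-sided or integral bounds in exchange for control of $\nabla\Ric$.

The method is as follows. When $\nabla$ is commuted with a suitable lift of $L$ to tensors, all derivatives of $R$ and $\nabla Z$ collect inside one divergence. The expectation of a divergence has its own Bismut formula, which is free of these derivatives. That formula is a tensor-valued variant of those in \cite{DT,EL2,TT}. Localization by cut-off processes is due to Thalmaier \cite{Thalmaier}. The potential is handled by variation of constants after a shift, as in \cite{XMLi}.

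Sections~\ref{sec:local} and~\ref{sec:nonlocal} contain the formulae and Section~\ref{sec:est} the estimates. Eigenfunctions are treated in Section~\ref{sec:stat}. Section~\ref{sec:kernel} contains the logarithmic estimates, including Hamilton's inequality under bounded curvature alone.

\section{Local Formulae}\label{sec:local}

Fix $0<S<T$ and a $2$-tensor $\xi$ at $x_0$, normalized so that $|\xi|=1$. In this section $0<t\leq S$. We fix a regular domain $D\ni x_0$ (connected, open, relatively compact, with smooth boundary) and denote its exit time by $\sigma$.

\subsection{Preliminaries}

We identify vectors with covectors, sum over repeated orthonormal indices, and use the convention $R(y,z)=[\nabla_y,\nabla_z]-\nabla_{[y,z]}$. Skew endomorphisms act on tensors as derivations, and this action is again skew. A tensor of positive rank is written $b=e_i\otimes b_i$, and $\divv b=\nabla_ib_i$. With $(y\wedge z)v=\<z,v\>y-\<y,v\>z$, define
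\begin{gather*}
\square=\tfrac12\tr\nabla^2+\nabla_Z-A,\qquad F^\pm(y,z)=R(y,z)\pm2\,z\wedge\Sigma y,\qquad F^\pm_{ij}=F^\pm(e_i,e_j),\\
(Jb)_j=F^+_{ij}b_i+\big(\Ric+2\Sigma-2(\divv Z)g\big)_{ja}b_a .
\end{gather*}
On functions, $\square=L$ and $F^\pm$ acts as zero.

\begin{lemma}\label{lem:comm}
For smooth tensor fields $\Phi$ and $b$, the latter of positive rank,
\begin{align}
\nabla_i\square\Phi&=(\square\nabla\Phi)_i+\tfrac12\nabla_j(F^+_{ij}\Phi)+\tfrac12(F^-_{ij}-G_{ij})\nabla_j\Phi,\label{eq:comm1}\\
\divv\big(\square-\tfrac12J\big)b&=\square\divv b+\tfrac12F^-_{ij}\nabla_jb_i+(\divv Z)\divv b.\label{eq:comm2}
\end{align}
\end{lemma}

\begin{proof}
With $R_{ij}=R(e_i,e_j)$, the Ricci identity gives
\begin{align*}
\nabla_i\tr\nabla^2\Phi&=(\tr\nabla^2\nabla\Phi)_i+\nabla_j(R_{ij}\Phi)+R_{ij}\nabla_j\Phi-\Ric_{ij}\nabla_j\Phi,\\
\nabla_i(\nabla_Z-A)\Phi&=((\nabla_Z-A)\nabla\Phi)_i+\Sigma_{ij}\nabla_j\Phi+(R(e_i,Z)-\nabla_iA)\Phi.
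\end{align*}
Put $Z_{iab}=\<\nabla^2_{e_i,e_a}Z,e_b\>$. Then $Z_{iab}+Z_{iba}=2\nabla_i\Sigma_{ab}$ and $Z_{iab}-Z_{aib}=\<R_{ia}Z,e_b\>$. Solving these relations as in Koszul's formula, and using the first Bianchi identity, we get
\[
Z_{iab}=\nabla_i\Sigma_{ab}+\nabla_a\Sigma_{ib}-\nabla_b\Sigma_{ia}+\<R(e_i,Z)e_a,e_b\>.
\]
In other words, $R(e_i,Z)-\nabla_iA=\nabla_j(e_j\wedge\Sigma e_i)$. The product rule now yields \eqref{eq:comm1}.

For \eqref{eq:comm2}, take $\Phi=b$ in \eqref{eq:comm1} and contract the index $i$ with the first slot of $b$. We have
\[
(F^\pm_{ij}b)_i=F^\pm_{ij}b_i+\big(\Ric\pm2\Sigma\mp2(\divv Z)g\big)_{ja}b_a .
\]
So the divergence term becomes $\frac12\divv Jb$, and the terms containing $G$ cancel.
\end{proof}

Let $U_s:T_{x_0}M\to T_{x_s}M$ solve the covariant equation $DU_s=AU_s\,ds$ with $U_0=\mathrm{id}$. These maps are isometries. Pulling back the martingale part of $dx_s$ by $U_s$ therefore gives a Brownian motion $B$ in $T_{x_0}M$. \emph{In a stochastic expression, a tensor field $\Phi_s$ stands for $U_s^{-1}\Phi_s(x_s)$.} It\^o's formula then reads
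\[
d\Phi_s=\nabla_j\Phi_s\,dB^j_s+(\partial_s+\square)\Phi_s\,ds.
\]
Let $\dot Q_s=-\frac12GQ_s$ with $Q_0=\mathrm{id}$, so that $U_sQ_s$ is the damped parallel transport.

We use two standard facts. First, consider a bounded solution of a linear parabolic system on $[0,t]\times D$, with smooth coefficients and principal part $\frac12\tr\nabla^2$, whose terminal data are smooth in $D$. It is smooth on $[0,t]\times D$, with interior derivative bounds that stay uniform as $t\downarrow0$. This justifies each differentiation under an integral sign below. Second, writing $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$, vector-valued stochastic integrals satisfy
\begin{equation}\label{eq:zakai}
\Big\|\int_0^t\phi^j_s\,dB^j_s\Big\|_p^2\leq(p-1)\int_0^t\Big\|\big(\textstyle\sum_j|\phi^j_s|^2\big)^{1/2}\Big\|_p^2\,ds,\qquad p\geq2,
\end{equation}
in every dimension. This is Zakai's inequality, which follows from It\^o's formula for the $p$th power of the norm and H\"older's inequality.

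A \emph{cut-off for $D$} is an adapted, absolutely continuous process $\ell:[0,S]\to[0,1]$ with $\ell_0=1$ and $\sup_s\|\dot\ell_s\|_4<\infty$, which vanishes from the exit time of some compact subset of $D$ onwards. The following construction is a version of the one in \cite{Thalmaier}.

\begin{lemma}\label{lem:cut}
Let $\nu$ be a stopping time and $\psi$ a continuous adapted process with $\psi_\nu\geq a>0$. Suppose that, between $\nu$ and its next zero $\nu'$, $\psi$ is a local submartingale with $d\<\psi\>_s\leq ds$. Set $\ell_s=\exp(-9\int_\nu^{s\vee\nu}\psi_r^{-2}dr)$ for $s<\nu'$, and $\ell_s=0$ afterwards. Then $\ell$ is absolutely continuous and $\|\dot\ell_s\|_4\leq9a^{-2}$.
\end{lemma}

\begin{proof}
The drift of $\psi^{-8}$ is at most $36\psi^{-10}$, so $\ell^4\psi^{-8}$ is a nonnegative local supermartingale on $[\nu,\nu')$. Its paths are bounded, which forces $\ell_s\to0$ when $\psi_s\to0$. Since $|\dot\ell|^4=9^4\ell^4\psi^{-8}$ on that interval, Fatou's lemma gives the bound.
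\end{proof}

In particular, cut-offs always exist. Choose a smooth $\chi$ with $x_0\in\{\chi>0\}\Subset D$ and with $0$ as a regular value, and take $\psi_s=\delta e^{cs}\chi(x_s)^2$ with $c$ large and $\delta$ small. Fix a cut-off $\ell$ for $D$.

\subsection{Divergence}

Put $\theta_s=s\ell_s$. Define a $3$-tensor $\Lambda_s=e_j\otimes\Lambda^j_s=e_j\otimes e_i\otimes\Lambda^{ji}_s$ at $x_0$, for $s\leq\sigma$, by the linear equation
\begin{equation}\label{eq:Lambda}
d\Lambda^i_s=\Big((\dot\theta_s-\theta_s\divv Z)\delta_{ij}+\tfrac12\theta_sF^-_{ij}\Big)\xi\,dB^j_s-\tfrac12(J^*\Lambda_s)^i\,ds,\qquad\Lambda_0=0.
\end{equation}

\begin{lemma}\label{lem:div}
For every smooth bounded $3$-tensor field $b$ on $D$,
\[
\E\big[\theta_t\<\divv b,\xi\>\big]=\E\big[\1_{\{t<\sigma\}}\<b,\Lambda_t\>\big],
\]
where $b$ and $\divv b$ are evaluated at $x_t$.
\end{lemma}

\begin{proof}
Let $b_s$, $0\leq s\leq t$, be the bounded solution of $(\partial_s+\square)b_s=\frac12Jb_s$ on $D$ with $b_t=b$ and zero boundary values. (Here the subscript denotes time.) By \eqref{eq:comm2} and the skewness of $F^-_{ij}$, the drift of $\theta_s\<\divv b_s,\xi\>$ is
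\[
\Big\<\nabla_j(b_s)_i,\ \Big((\dot\theta_s-\theta_s\divv Z)\delta_{ij}+\tfrac12\theta_sF^-_{ij}\Big)\xi\Big\>.
\]
By \eqref{eq:Lambda} this is also the drift of $\<b_s,\Lambda_s\>$, because the terms containing $J$ cancel. Both processes start at $0$.

The martingale part of the first process is a true martingale, since $\theta$ vanishes once a compact subset of $D$ has been left. The same holds for the second, stopped at $\sigma$, since $b_s$ has a bounded martingale part and $\Lambda$ is square integrable. Now take expectations at time $t\wedge\sigma$.
\end{proof}

\subsection{Gradient}

With $k_s=(1-s/t)\ell_s$, define vectors in $T_{x_0}M$ by
\begin{gather}
\Psi_t=-\int_0^{t\wedge\sigma}\Big(\dot k_s\xi_j+\tfrac12k_s(F^-_{ij}+G_{ij})\xi_i\Big)dB^j_s-\frac12\int_0^{t\wedge\sigma}\Big(\frac1s-\frac1t\Big)F^+_{ij}\Lambda^{ji}_s\,ds,\label{eq:Psi}\\
\Gamma_t=\Psi_t+Y_{t\wedge\sigma},\qquad\text{where}\quad\dot Y_s=-\tfrac12G(Y_s+\Psi_s),\quad Y_0=0.\label{eq:Gamma}
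\end{gather}
These definitions are linear in $\ell$ and make sense for any adapted, absolutely continuous $\ell$. They also make sense for $D=M$ and $\sigma=\infty$ if $K<\infty$, since the diffusion then does not explode (see Section~\ref{sec:nonlocal}). The next lemma holds in this generality.

\begin{lemma}\label{lem:mom}
Let $p\geq2$ and $N=e^{CK_Dt}\sup_{s\leq t}(\|\ell_s\|_p+t\|\dot\ell_s\|_p)$, with a suitable absolute constant in the exponent. Then
\[
\Big\|\Gamma_t+\int_0^{t\wedge\sigma}\dot k_s\xi_j\,dB^j_s\Big\|_p\leq CNK_D\sqrt{pt},\qquad\|\Psi_t\|_p+\|\Gamma_t\|_p\leq CN\sqrt{p/t}.
\]
\end{lemma}

\begin{proof}
Write $K$ for $K_D$, and let the constant in the exponent of $N$ increase from line to line. On $D$ we have
\[
\|F^\pm(y,z)\|\leq2K|y||z|/n,\qquad\|G\|\leq K,\qquad|\divv Z|\leq K.
\]
The Hilbert-Schmidt norm of $\Lambda$ would cost a factor $\sqrt n$, so we use the trace norm
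\[
|\Lambda|_1=\inf\Big\{\sum_a|y_a||\eta_a|:\ \Lambda=\sum_ay_a\otimes\eta_a\Big\}\leq\sqrt n\,|\Lambda|,
\]
where the $y_a$ are vectors and the $\eta_a$ are $2$-tensors. On elementary tensors,
\begin{gather*}
J^*(y\otimes\eta)=-e_i\otimes F^+(e_i,y)\eta+\big((\Ric+2\Sigma-2\divv Z)y\big)\otimes\eta,\\
|F^+(e_i,y)\eta_i|\leq\frac{2K}n|y|\sum_i|\eta_i|\leq\frac{2K}{\sqrt n}|y||\eta|.
\end{gather*}
It follows that
\begin{equation}\label{eq:trace}
|J^*\Lambda|_1\leq CK|\Lambda|_1,\qquad|F^+_{ij}\Lambda^{ji}|\leq2Kn^{-1/2}|\Lambda|_1 .
\end{equation}

The martingale part of $\Lambda_s$ is the sum of two terms. The first is the elementary tensor $(\int(\dot\theta-\theta\divv Z)dB)\otimes\xi$. By \eqref{eq:zakai}, its trace norm has $L^p$ norm at most $CN\sqrt{nps}$. For the second, $\sum_{i,j}|F^-_{ij}\xi|^2\leq CK^2$, so its Hilbert-Schmidt norm has $L^p$ norm at most $CNKs\sqrt{ps}$. Gronwall's lemma and the first bound in \eqref{eq:trace} now give
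\[
\big\||\Lambda_{s\wedge\sigma}|_1\big\|_p\leq CN\sqrt{nps}.
\]
By the second bound in \eqref{eq:trace} the dimension cancels, and the last integral in \eqref{eq:Psi} has $L^p$ norm at most $CNK\sqrt{pt}$.

Next, $\sum_j|(F^-_{ij}+G_{ij})\xi_i|^2\leq CK^2$. So the term of \eqref{eq:Psi} containing $k_s$ obeys the same bound, while the term containing $\dot k_s$ is bounded by $CN\sqrt{p/t}$. Hence $\|\Psi_s\|_p\leq CN\sqrt{p/s}$ for $s\leq t$. Finally, \eqref{eq:Gamma} gives $\|Y_{t\wedge\sigma}\|_p\leq CNK\sqrt{pt}$.
\end{proof}

We return to a regular domain $D$ and a cut-off $\ell$.

\begin{lemma}\label{lem:grad}
Let $\beta$ be a bounded smooth time-dependent vector field on $[0,t]\times D$ with $(\partial_s+\square)\beta_s=0$. Denote by $\beta_{t\wedge\sigma}$ the terminal value of the corresponding bounded martingale. Then $\<\nabla\beta_0,\xi\>=\E\<\beta_{t\wedge\sigma},\Psi_t\>$.
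\end{lemma}

\begin{proof}
Let $b_s=e_j\otimes e_i\otimes F^+_{ij}\beta_s$, a smooth bounded field on $D$. By \eqref{eq:comm1}, the drift of $k_s\<\nabla\beta_s,\xi\>$ is
\[
\Big\<\nabla_j\beta_s,\ \dot k_s\xi_j+\tfrac12k_s(F^-_{ij}+G_{ij})\xi_i\Big\>-\tfrac12k_s\<\divv b_s,\xi\>.
\]
We have $k_0=1$ and $k_t=0$, and the martingale part has a bounded integrand. So $\<\nabla\beta_0,\xi\>$ is minus the expected integral of this drift over $[0,t]$.

By the It\^o isometry, the first term contributes the pairing of $\beta_{t\wedge\sigma}$ with the stochastic integral in \eqref{eq:Psi}. For the second, note that $k_s=(1/s-1/t)\theta_s$. Lemma~\ref{lem:div} and the martingale property of $\beta$ give
\[
\E\big[k_s\<\divv b_s,\xi\>\big]=-\Big(\frac1s-\frac1t\Big)\E\big[\1_{\{s<\sigma\}}\<\beta_{t\wedge\sigma},F^+_{ij}\Lambda^{ji}_s\>\big].
\]
This produces the remaining integral in \eqref{eq:Psi}.
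\end{proof}

\begin{lemma}\label{lem:first}
If $w$ is smooth near $[0,t]\times\overline D$ and $(\partial_s+L)w_s=0$, then
\[
\<\nabla dw_0,\xi\>=\E\<\nabla w_{t\wedge\sigma},\Gamma_t\>.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comm1}, $\alpha=\nabla w$ satisfies $(\partial_s+\square)\alpha=\frac12G\alpha$. Hence, for a starting point $x\in D$,
\[
\alpha_0(x)=\E_x[\alpha_{t\wedge\sigma}]-\frac12\int_0^t\E_x\big[\1_{\{s<\sigma\}}G\alpha_s\big]ds.
\]
Each expectation on the right is the initial value of a field to which Lemma~\ref{lem:grad} applies, with time horizon $t$ or $s$. Therefore
\[
\<\nabla\alpha_0,\xi\>=\E\<\alpha_{t\wedge\sigma},\Psi_t\>-\frac12\E\int_0^{t\wedge\sigma}\<\alpha_s,G\Psi_s\>ds.
\]
The drift of $\<\alpha_s,Y_s\>$ is $-\frac12\<\alpha_s,G\Psi_s\>$, so the last term equals $\E\<\alpha_{t\wedge\sigma},Y_{t\wedge\sigma}\>$.
\end{proof}

\subsection{Hessian}

Let $D'\supset\overline D$ be a second regular domain, with exit time $\tau$. Let $l$ be a cut-off for $D'$ which equals $1$ up to time $\sigma$; it exists by Lemma~\ref{lem:cut}. With $\nu=\sigma\wedge\frac t2$ and $h_s=l_s\min\{1,2-2s/t\}$, define
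\begin{equation}\label{eq:Xi}
\Xi_t=-\int_\nu^t\dot h_s\,\<Q_sQ_\nu^{-1}\Gamma_{t/2},dB_s\>.
\end{equation}
Here $\Gamma_{t/2}$ is $\mathcal F_\nu$-measurable, and $\Xi_t$ is $\mathcal F_{t\wedge\tau}$-measurable and continuous in $t$. The It\^o isometry, the Cauchy-Schwarz inequality and Lemma~\ref{lem:mom} with $p=4$ give
\begin{equation}\label{eq:Xibound}
\|\Xi_t\|_2\leq\frac Ct\,e^{CK_{D'}t}\Big(1+t\sup_s\|\dot\ell_s\|_4\Big)\Big(1+t\sup_s\|\dot l_s\|_4\Big).
\end{equation}
Given a continuous function $m\geq0$ on $[0,S]$, put
\[
\gamma_s=e^{-\int_0^sm_rdr},\qquad I_s=\int_0^s\big(V_{T-r}(x_r)-m_r\big)dr,\qquad\text{so that}\quad\gamma_s=e^{I_s}\V_s .
\]

\begin{lemma}\label{lem:hess}
If $f_s$ is smooth near $[0,S]\times\overline{D'}$ and $(\partial_s+L-V_{T-s})f_s=0$, then
\[
\<\nabla df_0,\xi\>=\E\big[\gamma_{S\wedge\tau}f_{S\wedge\tau}\Xi_S\big]-\int_0^S\gamma_s\,\E\big[\1_{\{s<\tau\}}\dot I_sf_s\,\Xi_s\big]ds.
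\]
\end{lemma}

\begin{proof}
First let $w$ be any bounded smooth solution of $(\partial_s+L)w=0$ on $[0,t]\times D'$. The process $\<\nabla w_s,Q_sQ_\nu^{-1}\Gamma_{t/2}\>$ has no drift after $\nu$, and $h_\nu=1$, $h_t=0$. By Lemma~\ref{lem:first} and the It\^o isometry,
\begin{equation}\label{eq:free}
\<\nabla dw_0,\xi\>=\E\<\nabla w_\nu,\Gamma_{t/2}\>=-\E\int_\nu^t\dot h_s\<\nabla w_s,Q_sQ_\nu^{-1}\Gamma_{t/2}\>ds=\E[w_{t\wedge\tau}\Xi_t].
\end{equation}
Now $(\partial_s+L)(\gamma_sf_s)=\gamma_s(V_{T-s}-m_s)f_s$. So for $x\in D'$,
\begin{equation}\label{eq:duhamel}
f_0(x)=\E_x[\gamma_{S\wedge\tau}f_{S\wedge\tau}]-\int_0^S\gamma_s\,\E_x\big[\1_{\{s<\tau\}}(V_{T-s}-m_s)f_s\big]ds.
\end{equation}
Apply \eqref{eq:free} to each expectation on the right, with $t=S$ and $t=s$ respectively.
\end{proof}

\begin{theorem}\label{thm:local}
Let $f$ be bounded and measurable, and take $m_s=V_{T-s}(x_0)$. Then, on any complete manifold,
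\[
\<\nabla dP^V_Tf,\xi\>=\E\Big[\V_Tf(x_T)\1_{\{T<\zeta\}}\Big(e^{I_{S\wedge\tau}}\,\Xi_S-\int_0^{S\wedge\tau}e^{I_s}\dot I_s\,\Xi_s\,ds\Big)\Big].
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:hess} to $f_s=P^V_{T-s}f$. By the Markov property,
\[
\gamma_{s\wedge\tau}f_{s\wedge\tau}=e^{I_{s\wedge\tau}}\,\E\big[\V_Tf(x_T)\1_{\{T<\zeta\}}\,\big|\,\mathcal F_{s\wedge\tau}\big].
\]
Since $\|\1_{\{s<\tau\}}\dot I_s\|_2=O(\sqrt s)$ and $\|\Xi_s\|_2=O(1/s)$, Fubini's theorem applies.
\end{proof}

\section{Non-local Formulae}\label{sec:nonlocal}

Assume in this section that $K<\infty$, and let $\rho=d(x_0,\cdot)$. Integration along geodesics gives $\<Z,\nabla\rho\>\leq|Z(x_0)|+K\rho$. With the Laplacian comparison theorem, this shows that $L\rho^2\leq c(1+\rho^2)$ off the cut locus. In Kendall's It\^o formula for $\rho(x_t)$, the cut locus contributes only a nonincreasing term \cite[Section~2.1]{Wang}. Hence $\zeta=\infty$, and $\E\rho^2(x_t)$ is bounded on bounded time intervals.

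Since $G\geq-K$, the classical first-order results are available \cite{EL,Thalmaier,Wang}:
\begin{equation}\label{eq:bismut}
dP_tf(v)=\frac1t\,\E\Big[f(x_t)\int_0^t\<Q_sv,dB_s\>\Big],\qquad|dP_tf|\leq e^{Kt}P_t|df|.
\end{equation}
The first holds for bounded measurable $f$, and the second for bounded smooth Lipschitz $f$.

In this section, and wherever its results are applied, $\Gamma_s$ denotes the weight \eqref{eq:Gamma} with $D=M$ and $\ell\equiv1$. Lemma~\ref{lem:mom} says that
\begin{equation}\label{eq:split}
\Gamma_s=\frac{\xi_jB^j_s}s+\mathcal E_s,\qquad\|\mathcal E_s\|_p\leq Ce^{CKs}K\sqrt{ps}.
\end{equation}
Define
\[
\widehat\Xi_t=\frac2{t^2}\int_0^ts\,\<\Gamma_s,dB_s\>.
\]

\begin{theorem}\label{thm:nonlocal}
Let $K<\infty$, let $f$ be bounded and measurable, and let $0<s<t$. Then
\begin{equation}\label{eq:nonlocal}
\<\nabla dP_tf,\xi\>=\E\<\nabla P_{t-s}f,\Gamma_s\>=\E\big[f(x_t)\widehat\Xi_t\big].
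\end{equation}
If $\xi$ is symmetric and $p\geq2$, then
\begin{equation}\label{eq:hatbound}
\|\widehat\Xi_t\|_p\leq Ce^{CKt}\frac pt,\qquad\Big\|\widehat\Xi_t-\frac{\xi(B_t,B_t)-t\tr\xi}{t^2}\Big\|_p\leq Ce^{CKt}Kp.
\end{equation}
\end{theorem}

\begin{proof}
For a suitable $c$ and every $a>0$, Lemma~\ref{lem:cut} applies to $\psi_r=a+cr-\log(1+\rho^2(x_r))$ with $\nu=0$. It gives a cut-off $\ell^a$ on $[0,s]$ for every sufficiently large regular domain $D_a$, with $\|\dot\ell^a_r\|_4\leq9a^{-2}$. Choose $D_a$ increasing to $M$, with exit times $\sigma_a$, and let $\Gamma^a_s$ be the associated weights. They are bounded in $L^2$ as $a\to\infty$, by Lemma~\ref{lem:mom}.

On $\{\sigma_a>s\}$, the weight $\Gamma^a_s$ agrees with the one built from $\ell^a$ and $D=M$. The latter tends to $\Gamma_s$ in $L^2$, by linearity and Lemma~\ref{lem:mom} applied to $\ell^a-1$. Moreover $\mathbb P(\sigma_a\leq s)\to0$, and $\nabla P_{t-r}f$ is bounded on $[0,s]\times M$ by \eqref{eq:bismut}. We may therefore let $a\to\infty$ in Lemma~\ref{lem:first}, which proves the first equality.

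For the second, integrate the first against $2st^{-2}ds$ over $(0,t)$. Then use the It\^o isometry together with $f(x_t)=P_tf(x_0)+\int_0^t\<\nabla P_{t-s}f,dB_s\>$. Finally, \eqref{eq:hatbound} follows from \eqref{eq:zakai}, \eqref{eq:split} and the identity $2\int_0^t\<\xi_jB^j_s,dB_s\>=\xi(B_t,B_t)-t\tr\xi$.
\end{proof}

Suppose that $V$ has modulus $\omega$. Concavity gives $\omega(d)\leq\omega(r)(1+d/r)$ for all $d,r>0$. So the function $\inf_y\{V_t(y)+\omega(r)d(\cdot,y)/r\}$ lies within $\omega(r)$ of $V_t$. Smoothing it as in \cite{GW}, we obtain for each $t$ and $r$ a smooth function $V_t^r$ with
\begin{equation}\label{eq:approx}
|V_t-V^r_t|\leq2\omega(r),\qquad|dV^r_t|\leq2\omega(r)/r.
\end{equation}

\begin{theorem}\label{thm:nonlocalV}
Let $K<\infty$, let $V$ have a Dini modulus $\omega$, and take $m_s=\E V_{T-s}(x_s)$. Then
\begin{equation}\label{eq:conc}
\|\dot I_s\|_4\leq Ce^{Ks}\omega(\sqrt s),
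\end{equation}
and for bounded measurable $f$ and $0<S<T$,
\[
\<\nabla dP^V_Tf,\xi\>=\E\Big[\V_Tf(x_T)\Big(e^{I_S}\,\widehat\Xi_S-\int_0^Se^{I_s}\dot I_s\,\widehat\Xi_s\,ds\Big)\Big].
\]
\end{theorem}

\begin{proof}
If $\phi$ is Lipschitz, then $\phi(x_s)-\E\phi(x_s)=\int_0^s\<\nabla P_{s-r}\phi,dB_r\>$. By \eqref{eq:bismut}, \eqref{eq:zakai} and approximation, this has $L^4$ norm at most $Ce^{Ks}\sqrt s\,\mathrm{Lip}(\phi)$. Taking $\phi=V^r_{T-s}$ with $r=\sqrt s$ gives \eqref{eq:conc}.

The potential grows at most linearly. So \eqref{eq:duhamel} holds with $\tau=\infty$ and $f_s=P^V_{T-s}f$. By truncation and interior regularity, the identity $\<\nabla dP_s\phi,\xi\>=\E[\phi(x_s)\widehat\Xi_s]$ extends to functions $\phi$ of linear growth. Apply it to each term of \eqref{eq:duhamel} and conclude as in Theorem~\ref{thm:local}. Fubini's theorem applies by \eqref{eq:hatbound}, \eqref{eq:conc} and the Dini condition, since $e^{I_s}\V_T=\gamma_s\V_T/\V_s\leq1$.
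\end{proof}

\section{Local and Global Estimates}\label{sec:est}

\subsection{Local estimate}

The next result needs no information about the injectivity radius or about anything outside the ball. The bound on $|Z|$, which does not appear in \cite[Theorem~4.5]{Thompson}, serves to control exit times.

\begin{theorem}\label{thm:locest}
Let $\omega$ be a Dini modulus. Suppose that on the ball $B(x_0,r)$
\[
\|R\|\leq r^{-2},\qquad\|\Sigma\|\leq r^{-2},\qquad|Z|\leq r^{-1},\qquad|V_t-V_t(x_0)|\leq\omega(d(x_0,\cdot)).
\]
Then every bounded smooth solution of $\partial_tu=(L-V_t)u$ on $(0,T]\times B(x_0,r)$ satisfies
\[
|\nabla du_T|(x_0)\leq C\Big(\frac1T+\frac n{r^2}+\Omega(r)\Big)\sup|u|.
\]
\end{theorem}

\begin{proof}
By scaling we may take $r=1$. Let $\rho=d(x_0,\cdot)$ and $S=\min\{T/2,1/(60n)\}$. Choose regular domains with
\[
B(x_0,0.4)\subset D\subset B(x_0,0.5),\qquad B(x_0,0.8)\subset D'\subset B(x_0,0.9).
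\]
Laplacian comparison gives $L\rho^2\leq3n$, so $\rho^2(x_s)-3ns$ is a local supermartingale within the unit ball.

Apply Lemma~\ref{lem:cut} to $\psi_s=\frac12(a+3ns-\rho^2(x_s))$ twice: first with $a=1/20$ and $\nu=0$, then with $a=1/2$ and $\nu=\sigma$. On $[0,S]$, positivity of $\psi$ forces $\rho^2\leq0.1$ in the first case and $\rho^2\leq0.55$ in the second. We thus obtain cut-offs $\ell$ for $D$ and $l$ for $D'$, with $\|\dot\ell_s\|_4+\|\dot l_s\|_4\leq C$. Since $K_{D'}\leq2n$, \eqref{eq:Xibound} yields $\|\Xi_s\|_2\leq C/s$ for $s\leq S$.

Take $m_s=V_{T-s}(x_0)$. Since $\E[\1_{\{s<\tau\}}\rho^2(x_s)]\leq3ns$, concavity of $\omega$ gives $\|\1_{\{s<\tau\}}\dot I_s\|_2\leq C\omega(\sqrt{ns})$. Lemma~\ref{lem:hess}, with $f_s=u_{T-s}$, now shows that
\[
|\<\nabla du_T,\xi\>|\leq C\Big(\frac1S+\int_0^S\frac{\omega(\sqrt{ns})}s\,ds\Big)\sup|u|\leq C\Big(\frac1T+n+\Omega(1)\Big)\sup|u|.
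\]
It remains to take the supremum over unit tensors $\xi$.
\end{proof}

\subsection{Global estimate}

\begin{theorem}\label{thm:globest}
Let $K<\infty$ and let $f$ be bounded and measurable. Then, for all $T>0$,
\[
|\nabla dP_Tf|\leq\Big(\frac{\sqrt2}T+CK\Big)\big(P_Tf^2-(P_Tf)^2\big)^{1/2}.
\]
If $V$ has a Dini modulus $\omega$, then for all $0<S\leq T$,
\[
|\nabla dP^V_Tf|\leq C\Big(\frac1S+K+\Omega(\sqrt S)\Big)\big(P_Tf^2\big)^{1/2}.
\]
\end{theorem}

\begin{proof}
It suffices to test against symmetric unit tensors $\xi$. Suppose first that $KT\leq1$. Then $\widehat\Xi_T$ has mean zero, and $\|\widehat\Xi_T\|_2\leq\sqrt2/T+CK$ by \eqref{eq:hatbound}. So the first estimate follows from \eqref{eq:nonlocal}. If $KT>1$, apply this case at time $1/K$ to $P_{T-1/K}f$, and recall that conditioning reduces variance.

For the second estimate, we may decrease $S$ so that $S<T$ and $KS\leq1$. As $e^{I_s}\V_T\leq1$, the weight in Theorem~\ref{thm:nonlocalV} has $L^2$ norm at most
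\[
\|\widehat\Xi_S\|_2+\int_0^S\|\dot I_s\|_4\|\widehat\Xi_s\|_4\,ds\leq\frac CS+C\Omega(\sqrt S).\qedhere
\]
\end{proof}

\subsection{Sharpness}

The constant $\sqrt2$ is already optimal in $\mathbb R^n$. For the other features of the estimate, take $Z=0$ and let $\mathcal N(t)$ be the supremum of $|\nabla dP_tf|(x)$ over $x\in M$ and $|f|\leq1$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] On hyperbolic space of curvature $-\kappa$, for all $n\geq2$ and $t>0$,
\[
C^{-1}\big(t^{-1}+n\kappa\big)\leq\mathcal N(t)\leq C\big(t^{-1}+n\kappa\big).
\]
\item[(b)] There is a complete Ricci-flat $4$-manifold, and also a complete surface of positive curvature, on which $t\mathcal N(t)\to\infty$ as $t\to\infty$. Consequently $\mathcal N(1)$ cannot be bounded in terms of $n$ and $\sup\|\Ric\|$, nor in terms of $n$ and a lower bound on the sectional curvature.
\end{enumerate}
\end{theorem}

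\begin{proof}
(a) The upper bound is Theorem~\ref{thm:globest}. For the lower bound, take $\kappa=1$. Let $y$ be the logarithm of the height in the half-space model, so that $y(x_t)$ is a Brownian motion with drift $-(n-1)/2$. For $f=\cos(y/\sqrt t)$ we get
\[
P_tf=e^{-1/2}\cos\big((y-(n-1)t/2)/\sqrt t\big).
\]
Differentiating twice along a vertical geodesic gives $\mathcal N(t)\geq e^{-1/2}/t$.

Next let $r$ be the signed distance to a totally geodesic hypersurface, and let $\phi(r)=\int_0^r(\cosh s)^{1-n}ds$. This function is bounded and harmonic, so $P_t\phi=\phi$. The inequality $(\cosh s)^{n-1}\geq1+(n-1)s^2/2$ gives $|\phi|\leq C/\sqrt n$. On the other hand,
\[
|\phi''(n^{-1/2})|\geq e^{-1/2}(n-1)\tanh(n^{-1/2})\geq\sqrt n/C.
\]
Hence $\mathcal N(t)\geq n/C$.

(b) Suppose that $\Ric\geq0$, and that $\phi$ is harmonic with $|\phi|\leq c(1+\rho)^{4/3}$ and $\nabla d\phi(x_0)\neq0$. Let $\phi^t$ be $\phi$ truncated at the levels $\pm t^{3/4}$. For large $t$ it differs from $\phi$ only where $\rho\geq c^{-1}t^{9/16}$.

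The radial process is dominated by an $n$-dimensional Bessel process, so up to time $t$ it has Gaussian tails on the scale $\sqrt t$. It follows that $P_s\phi=\phi$, and that $P_s\phi^t-\phi\to0$ uniformly on $[t-1,t]\times B(x_0,1)$ as $t\to\infty$. Interior regularity gives $\nabla dP_t\phi^t(x_0)\to\nabla d\phi(x_0)$. Thus $t\mathcal N(t)\geq c^{-1}t^{1/4}$ for large $t$.

For the surface, take $\mathbb C$ with the metric $(1+|z|^2)^{-1/4}|dz|^2$ and $\phi=\operatorname{Re}z$. For the $4$-manifold, take the Taub-NUT metric $h|dx|^2+h^{-1}\vartheta^2$ in the form of \cite{GH}, where $x\in\mathbb R^3$ and $h=1+1/(2|x|)$. Let $\phi=x^1$, which is harmonic with $|d\phi|^2=1/h\leq1$. In both examples $|d\phi|$ is not constant, so $\nabla d\phi\neq0$ somewhere. The last assertion follows because $t\mathcal N(t)$ is the value of $\mathcal N(1)$ for the metric $g/t$.
\end{proof}

\section{Stationary Solutions}\label{sec:stat}

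\begin{corollary}
Let $V$ be independent of time, and let $\phi$ solve $(L-V)\phi=-E\phi$ with $E\geq0$. Under the hypotheses of Theorem~\ref{thm:locest},
\[
|\nabla d\phi|(x_0)\leq C\big(E+nr^{-2}+\Omega(r)\big)\sup_{B(x_0,r)}|\phi|.
\]
If instead $K<\infty$, $V=0$ and $\phi$ is a bounded solution on $M$, then $|\nabla d\phi|\leq C(E+K)\|\phi\|_\infty$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:locest} or Theorem~\ref{thm:globest} to $u_t=e^{-Et}\phi$. Take $T=1/E$, or let $T\to\infty$ if $E=0$.
\end{proof}

\section{Kernel Estimates}\label{sec:kernel}

Deducing logarithmic estimates from the tails of a Bismut weight is a familiar idea \cite{CY,ST,Thompson}. Here it takes the form of H\"older's inequality. Let $K<\infty$, $Ks\leq1$, $p\geq2$ and $q=p/(p-1)$. For bounded $\phi$, formulae \eqref{eq:bismut}, \eqref{eq:nonlocal} and \eqref{eq:hatbound} give
\begin{equation}\label{eq:holder}
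|dP_s\phi|\leq C\sqrt{p/s}\,\big(P_s|\phi|^q\big)^{1/q},\qquad|\nabla dP_s\phi|\leq C\frac ps\big(P_s|\phi|^q\big)^{1/q}.
\end{equation}
If $\phi$ is also smooth and Lipschitz, then the first equality in \eqref{eq:nonlocal}, used at time $s/2$, and \eqref{eq:bismut} give
\begin{equation}\label{eq:holder2}
|\nabla dP_s\phi|\leq C\sqrt{p/s}\,\big(P_s|d\phi|^q\big)^{1/q}.
\end{equation}

\begin{theorem}\label{thm:log}
Let $K<\infty$, and let $V$ be bounded with a Dini modulus $\omega$. If $f\geq0$ is bounded and $u=P^V_Tf>0$, then
\[
\frac{|du|^2}{u^2}+\frac{|\nabla du|}u\leq C\Big(\frac1T+K+\|V\|_\infty+\Omega(\sqrt T)\Big)\Big(1+\log\frac{\|f\|_\infty}u\Big).
\]
\end{theorem}

\begin{proof}
Restarting the equation at a later time does not increase $\|f\|_\infty$, so we may assume that $(K+\|V\|_\infty)T\leq1$. Work at $x_0$ and let $p=2+\log(\|f\|_\infty/u)$. Since $P_Tf\leq eu$,
\[
(P_Tf^q)^{1/q}\leq\|f\|_\infty^{1/p}(P_Tf)^{1/q}\leq Cu.
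\]

Put $f_s=P^V_{T-s}f$, so that $0\leq f_s\leq P_{T-s}f$. Differentiate the identity $P^V_tf=P_tf-\int_0^tP_r(V_{t-r}P^V_{t-r}f)dr$, and use \eqref{eq:holder} and Jensen's inequality. This gives
\[
|df_s|\leq C\sqrt{p/T}\,(P_{T-s}f^q)^{1/q},\qquad0\leq s\leq T/2.
\]
The case $s=0$ is the required bound on $|du|$.

For the Hessian, write $u=P_{T/2}f_{T/2}-\int_0^{T/2}P_s(V_{T-s}f_s)ds$. By \eqref{eq:holder}, the first term contributes at most $Cpu/T$. In the integrand, use \eqref{eq:approx} with $r=\sqrt s$. Apply \eqref{eq:holder} to $(V_{T-s}-V^r_{T-s})f_s$, and \eqref{eq:holder2} to $V^r_{T-s}f_s$. The result is
\[
|\nabla dP_s(V_{T-s}f_s)|\leq Cpu\Big(\frac{\omega(\sqrt s)}s+\frac{\|V\|_\infty}{\sqrt{sT}}\Big).
\]
Integration in $s$ completes the proof.
\end{proof}

When $V=0$, the lower bound holds with the Euclidean leading term.

\begin{theorem}\label{thm:hamilton}
Let $K<\infty$. Let $u$ be a positive solution of $\partial_tu=Lu$ on $(0,T]\times M$ which is bounded on $[\epsilon,T]\times M$ for each $\epsilon>0$. Put
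\[
\HH_t=1+\log\frac{\sup u_t}{u_T(x_0)},\qquad\overline\HH=\int_0^1\HH_{Ty^2}\,dy.
\]
Then, at $x_0$,
\[
\nabla d\log u_T\geq-\Big(\frac1T+CK\overline\HH\Big)g.
\]
In particular, if $t^{n/2}u_t\leq b$ for all $t$, then
\[
\nabla d\log u_T\geq-\Big(\frac1T+CK\Big(1+n+\log\frac b{T^{n/2}u_T}\Big)\Big)g.
\]
\end{theorem}

For $Z=0$, the last inequality is Hamilton's \cite{Hamilton}, written for the generator $\frac12\Delta$. Here $M$ need not be compact and the constant does not depend on $\nabla\Ric$.

\begin{proof}
The function $\HH_t$ is nonincreasing, so restarting at a later time does not increase $\overline\HH$. We may therefore assume that $KT\leq1$ and, by restarting at time $\epsilon\downarrow0$, that $u_t=P_tf$ with $f$ bounded. Normalize so that $u_T(x_0)=1$, and put $\alpha_s=\nabla u_{T-s}$.

For $s<T$ let $r=(T-s)/2$ and $p=p_s=1+\HH_r$. As in the previous proof, $(P_{T-r}u_r^q)^{1/q}\leq C$ at $x_0$. So \eqref{eq:holder}, applied to $u_{T-s}=P_ru_r$, gives
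\begin{equation}\label{eq:alpha}
\|\alpha_s\|_q\leq C\sqrt{\frac{p_s}{T-s}},\qquad\text{where}\quad\int_0^T\frac{p_s}{\sqrt{T-s}}\,ds\leq C\sqrt T\,\overline\HH.
\end{equation}

Let $v$ be a unit vector, $\xi=v\otimes v$ and $X=\<B_T,v\>/T$. By \eqref{eq:nonlocal} and \eqref{eq:split},
\[
\nabla du_T(v,v)=\E[f(x_T)X^2]-\frac1T+\frac2{T^2}\int_0^Ts\,\E\<\alpha_s,\mathcal E_s\>\,ds.
\]
By H\"older's inequality, \eqref{eq:split} and \eqref{eq:alpha}, the last term is at most $CK\overline\HH$ in absolute value.

Next, \eqref{eq:bismut} and the It\^o isometry give
\[
du_T(v)=\frac1T\int_0^T\E\<\alpha_s,Q_sv\>ds,\qquad\E[f(x_T)X]=\frac1T\int_0^T\E\<\alpha_s,v\>ds.
\]
By \eqref{eq:alpha} and the Cauchy-Schwarz inequality, $T^{-1}\int_0^T\E|\alpha_s|ds\leq C(\overline\HH/T)^{1/2}$. Since $\|Q_s-\mathrm{id}\|\leq CKT$, the squares of the two displayed quantities differ by at most $CK\overline\HH$.

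Finally, $\E f(x_T)=1$ implies $\E[f(x_T)X^2]\geq\E[f(x_T)X]^2$. Hence
\[
\nabla du_T(v,v)-du_T(v)^2\geq-\frac1T-CK\overline\HH,
\]
which is the first claim. The second follows because $-\int_0^1n\log y\,dy=n$.
\end{proof}

\begin{corollary}
Let $K<\infty$, let $Z=\nabla h$ be bounded, and let $V$ be bounded with a Dini modulus. Denote by $p^V_t(x,y)$ and $p_t(x,y)$ the kernels of $P^V_t$ and $P_t$ with respect to $e^{2h}dy$. Then for each $T>0$ there is a constant $c$ such that, for all $x,y\in M$ and $0<t\leq T$,
\begin{gather*}
|\nabla d\log p^V_t(\cdot,y)|(x)\leq c\Big(\frac1t+\frac{d^2(x,y)}{t^2}\Big),\\
\nabla d\log p_t(\cdot,y)_x\geq-\Big(\frac1t+c+c\,\frac{d^2(x,y)}t\Big)g.
\end{gather*}
\end{corollary}

\begin{proof}
The $(n+1)$-dimensional Bakry-Emery tensor is bounded below. So the Li-Yau bounds for the weighted heat kernel apply, and give
\[
\sup_zp_{t/2}(z,y)\leq p_t(x,y)\exp\big(c+c\,d^2(x,y)/t\big),\qquad0<t\leq T;
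\]
see \cite{XDLi} and \cite[Section~6]{Thompson}. Since $e^{-t\|V\|_\infty}p_t\leq p^V_t\leq p_t$, the same holds for $p^V$. The first estimate follows from Theorem~\ref{thm:log}, started at time $t/2$ from $f=p^V_{t/2}(\cdot,y)$.

For the second, iterate the displayed inequality with $x=y$. This gives
\[
\sup_zp_{t2^{-j}}(z,y)\leq p_t(x,y)\exp\big(cj+c\,d^2(x,y)/t\big),\qquad j\geq1.
\]
Hence $\overline\HH\leq c(1+d^2(x,y)/t)$ in Theorem~\ref{thm:hamilton}.
\end{proof}

\end{document}
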